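\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic sectional and bisectional curvature]{Holomorphic Sectional Curvature, Bisectional Curvature, and the Local Pinching Problem of Cao and Yang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each $n\geq 2$ there is an $\eps(n)>0$ such that a compact K\"ahler $n$-manifold with pointwise $(\frac12-\eps(n))$-pinched holomorphic sectional curvature is biholomorphic to a Hermitian symmetric space of rank at most two. This answers a question asked by Cao and Yang in 2017. We also show that a compact complex threefold has a K\"ahler metric with pointwise weakly $\frac14$-pinched holomorphic sectional curvature if and only if it is rational homogeneous. This reduces a problem of Yang and Zheng to a single manifold.
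\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Mori \cite{Mori79} and Siu and Yau \cite{SY80}, a compact K\"ahler manifold with positive bisectional curvature is biholomorphic to $\CP^n$. Mok \cite{Mok88} showed that the simply connected ones with nonnegative bisectional curvature are biholomorphic to Hermitian symmetric spaces of compact type. Positivity of the holomorphic sectional curvature $H$ is much less restrictive, and rigidity appears only when $H$ is pinched. For a compact K\"ahler manifold $(M^n,g)$ with $H>0$, the \emph{local pinching constant} is
\[
\lambda(g)=\min_{p\in M}\frac{\min H_p}{\max H_p}.
\]
Using inequalities of Berger \cite{Berger60}, Yang and Zheng \cite{YZ19} showed that $M$ is $\CP^n$ if $\lambda(g)>\frac12$, and a Hermitian symmetric space of rank at most two if $\lambda(g)=\frac12$. Cao and Yang \cite{CY17} adapted the method of Petersen and Tao \cite{PT09} and reached the latter conclusion under the \emph{global} condition $\frac12-\eps(n)\leq H\leq 1$. They asked whether local pinching is enough \cite[Section 3]{CY17}. Our main result says that it is.

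\begin{theorem}\label{thm main}
For every $n\geq2$ there is an $\eps(n)>0$ with the following property. A compact K\"ahler manifold $(M^n,g)$ with $H>0$ and $\lambda(g)\geq\frac12-\eps(n)$ is biholomorphic to $\CP^n$, to $\CP^k\times\CP^{n-k}$, or to an irreducible compact Hermitian symmetric space of rank two.
\end{theorem}

Each of these spaces has a metric with $\lambda\geq\frac12$, so none can be removed from the list. The constant $\eps(n)$ comes from a compactness argument and is not effective.

Our algebraic step parallels an idea of Li \cite{Li25}. He replaced $\frac14$-pinching by an inequality between a sum of four sectional curvatures and two others. Applying it to rotated frames, he controlled the mixed term of the isotropic curvature, and then obtained the topology from the minimal two-spheres of Micallef and Moore. In the K\"ahler setting the mixed term is the bisectional curvature, the rotations are $X\mapsto X+i^jY$, and the resulting identity goes back to Berger. As in \cite{Li25}, the four-term inequality can replace pinching as the hypothesis. Write $H(X)=R(X,\bar X,X,\bar X)$ for all vectors of type $(1,0)$, and let $S$ be the scalar curvature.

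\begin{theorem}\label{thm general}
For every $n\geq2$ and $\theta>0$ there is an $\eps=\eps(n,\theta)>0$ with the following property. Let $(M^n,g)$ be a compact K\"ahler manifold with $S>0$ and $\Ric\geq\theta Sg$, and suppose that
\begin{equation}\label{eq four}
\frac14\sum_{j=0}^3H(X+i^jY)\geq H(X)+H(Y)-\eps S
\end{equation}
for all unit vectors $X,Y\in T^{1,0}_pM$. Then $M$ is biholomorphic to a Hermitian symmetric space of compact type. If also $H>0$ and $\lambda(g)\geq\frac1{r+1}+\theta$ for an integer $r\geq1$, then this space has rank at most $r$.
\end{theorem}

Condition \eqref{eq four} says that the bisectional curvature is at least $-\frac\eps4S$, so Theorem \ref{thm general} is a pointwise gap version of Mok's theorem. The result of Bamler, Cabezas-Rivas and Wilking \cite{BCW19} does not apply here. It needs a noncollapsing hypothesis and a uniform lower curvature bound, whereas we have no control on $\max S$.

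For the same reason, the proof in \cite{CY17} breaks down at its first step: the Ricci flow must be run through arbitrarily many curvature scales, and the pinching could deteriorate at each of them. We prevent this with a supersolution comparable to $S$, built from the second Bianchi identity (Lemma \ref{lemma barrier}). We then exclude collapsing by applying the Khovanskii--Teissier inequalities to the Ricci form (Proposition \ref{prop volume}).

The four-term inequality also gives explicit constants if it is integrated over rational curves, which play the part of minimal two-spheres. Yang and Zheng \cite{YZ19} asked whether a surface with $\lambda(g)>\frac19$ must be $\CP^2$ or $\CP^1\times\CP^1$. Wang \cite{Wang26} recently confirmed this, using curves of negative normal degree. They also showed that the K\"ahler--Einstein metric on the flag threefold $\Fl$ has $\lambda=\frac14$, and posed the following problem.

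\begin{problem}[Yang and Zheng \cite{YZ19}]\label{problem YZ}
Must a compact K\"ahler threefold with $H>0$ and $\lambda(g)>\frac14$ be biholomorphic to a Hermitian symmetric space?
\end{problem}

We settle every case except one.

\begin{theorem}\label{thm explicit}
Let $(M^n,g)$, $n\geq3$, be a compact K\"ahler manifold with $H>0$ and $\lambda(g)>\frac{n-2}{2n-2}$. Then $M$ is Fano, every rational curve $C$ with $-K_M\cdot C\leq n-1$ is free, and every extremal contraction of $M$ is of fibre type. If $n=3$, then $M$ is biholomorphic to a Hermitian symmetric space or to $\Fl$, and $\Fl$ does not occur when $S$ is constant.
\end{theorem}

We do not know whether $\Fl$ has a K\"ahler metric of nonconstant scalar curvature with $\lambda>\frac14$, so Problem \ref{problem YZ} remains open for that manifold. The proof of Theorem \ref{thm explicit} is close in spirit to \cite{Wang26}, but it must also exclude curves with normal bundle $\mathcal O(1)\oplus\mathcal O(-1)$, whose degree is zero. When equality is allowed, the classification of threefolds is complete.

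\begin{theorem}\label{thm rigidity}
Let $(M^3,g)$ be a compact K\"ahler threefold with $H>0$ such that
\begin{equation}\label{eq three}
\sum_{j=0}^3H\Big(\frac{e_1+i^je_2}{\sqrt2}\Big)\geq H(e_2)
\end{equation}
for all unitary two-frames $\{e_1,e_2\}$. Then $M$ is biholomorphic to one of
\begin{equation}\label{eq list}
\CP^3,\qquad Q^3,\qquad \CP^1\times\CP^2,\qquad(\CP^1)^3,\qquad\Fl .
\end{equation}
These are exactly the compact complex threefolds that have a K\"ahler metric with $H>0$ and $\lambda\geq\frac14$.
\end{theorem}

Section 2 contains the algebra and the example of the flag threefold. Theorems \ref{thm main} and \ref{thm general} are proved in Section 3, Theorem \ref{thm explicit} in Section 4, and Theorem \ref{thm rigidity} in Section 5.

\section{Curvature Conditions}

\subsection{Preliminaries}
Manifolds are connected, and $n\geq2$ is the complex dimension. For vectors of type $(1,0)$ we put $B(X,Y)=R(X,\bar X,Y,\bar Y)$, so that $H(X)=B(X,X)$ and $\Ric(X,\bar X)=\sum_jB(X,e_j)$ in a unitary frame. The tensor $\Ric$, its trace $S$ and the Laplacian $\Delta$ are the Riemannian ones. The eigenvalues $\rho_1,\dots,\rho_n$ of $\Ric$ each occur twice, so $S=2\sum\rho_j$. The Ricci form $\rho$ represents $2\pi c_1(M)$.

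Let $\Lambda$ be the maximum of $H$ on the unit vectors at a point. By Berger's formula,
\begin{equation}\label{eq average}
S=n(n+1)\fint_{|X|=1}H(X).
\end{equation}

\subsection{Basic properties}
\begin{lemma}\label{lemma rotate}
For every K\"ahler curvature tensor and all $X,Y$,
\begin{equation}\label{eq identity}
\frac14\sum_{j=0}^3H(X+i^jY)=H(X)+H(Y)+4B(X,Y).
\end{equation}
If $0<\delta\Lambda\leq H\leq\Lambda$ on unit vectors, then for unit $X,Y$ and $\mu\geq4$,
\begin{align}
B(X,Y)&\geq-(\tfrac12-\delta)\Lambda,\label{eq B}\\
H(X)+\mu B(X,Y)&\geq\big(1-\mu(\tfrac12-\delta)\big)\Lambda.\label{eq mu}
\end{align}
\end{lemma}

\begin{proof}
Expand the left side of \eqref{eq identity}. Only terms with as many $Y$'s as $\bar Y$'s survive the sum over $j$, and the four mixed ones all equal $B(X,Y)$ by the K\"ahler symmetries.

For unit vectors, $\frac14\sum_j|X+i^jY|^4=4+2|\langle X,Y\rangle|^2\geq4$. Hence
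\[
H(X)+4B(X,Y)\geq4\delta\Lambda-H(Y)\geq(4\delta-1)\Lambda .
\]
Using $H(X)\leq\Lambda$ gives \eqref{eq B}. Multiplying by $\mu/4$ and subtracting $(\mu/4-1)H(X)\leq(\mu/4-1)\Lambda$ gives \eqref{eq mu}.
\end{proof}

Let $\mathcal K$ be the space of K\"ahler curvature tensors on $\mathbb C^n$. Given $\theta$ and $r$, consider the closed convex $U(n)$-invariant cones
\begin{gather*}
\mathcal C_1=\{B\geq0\},\qquad\mathcal C_2=\{\Ric\geq\theta Sg\},\\
\mathcal C_3=\big\{H(X)\geq(\tfrac1{r+1}+\theta)H(Y)\text{ for all unit }X,Y\big\},
\end{gather*}
where we assume $\frac1{r+1}+\theta\leq1$ whenever $\mathcal C_3$ is used. Let $\ell_k(R)$ be the distance from $R$ to $\mathcal C_k$.

\begin{lemma}\label{lemma cones}
There are $C_0=C_0(n)$ and $\kappa=\kappa(n,\theta)>0$ such that the following hold for every $R\in\mathcal K$ with $S>0$.
\begin{enumerate}
\item Condition \eqref{eq four} implies $\ell_1\leq C_0\eps S$.
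\item If $\ell_1\leq S$, then $|R|\leq C_0S$.
\item If $\ell_2\leq2\kappa S$, then $\Ric\geq\frac34\theta Sg$.
\item If $\ell_3\leq2\kappa S$, then $H\geq(\frac1{r+1}+\frac\theta2)\Lambda$ on unit vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq identity}, condition \eqref{eq four} means $B\geq-\frac\eps4S$ on unit vectors. Adding a fixed multiple of $\eps S$ times the Fubini--Study tensor therefore moves $R$ into $\mathcal C_1$, which proves (1). By \eqref{eq average}, $S$ is positive on $\mathcal C_1\setminus\{0\}$, so it bounds the norm on that cone. Applying this to the point of $\mathcal C_1$ nearest to $R$ proves (2). In (3) and (4), the linear inequalities that define the cone fail by at most $C(n)\kappa S$. Since $S\leq n(n+1)\Lambda$, any small $\kappa$ works.
\end{proof}

\subsection{The flag threefold}\label{sec flag}
Realize $\Fl$ as $\{\sum z_jw_j=0\}\subset\CP^2\times\CP^2$. Its $SU(3)$-invariant K\"ahler metrics are the restrictions of the products of Fubini--Study metrics with $H=2/d_1$ and $H=2/d_2$, where $d_1,d_2>0$. By symmetry assume $d_1\geq d_2$.

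In the chart $z=[1:z_1:z_2]$, $w=[w_0:w_1:1]$, the equation is $w_0+z_1w_1+z_2=0$. Let $e_1,e_2$ be the unit vectors along $\partial_{z_1},\partial_{w_1}$ at the origin. The second fundamental form $A$ satisfies $A(e_1,e_1)=0$ and
\[
|A(e_1,e_2)|^2=\frac1{d_1d_2}\Big(\frac1{d_1}+\frac1{d_2}\Big)^{-1}=\frac1{d_1+d_2}.
\]
The Gauss equation gives
\[
H(e_1)+4B(e_1,e_2)=\frac2{d_1}-\frac4{d_1+d_2}\leq0 .
\]
By \eqref{eq mu} with $\mu=4$, no invariant metric on $\Fl$ has $\lambda>\frac14$.

\section{Proofs of Theorems \ref{thm main} and \ref{thm general}}

In this section $c$ and $C$ denote positive constants that depend only on $n$ and $\theta$.

Let $g(t)$ solve $\partial_tg=-2\Ric$ on a compact K\"ahler manifold, with $S>0$ initially. The flow stays K\"ahler and keeps $S>0$. In evolving unitary frames \cite{Ham86},
\[
\heat R=Q(R),\qquad\heat S=2|\Ric|^2,
\]
with $Q$ quadratic. We work on time intervals $[0,T']$ where
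\begin{equation}\label{eq apriori}
\Ric\geq\tfrac\theta2Sg\qquad\text{and}\qquad\ell_1\leq S .
\end{equation}
There $|R|\leq C_0S$ by Lemma \ref{lemma cones}.

The next lemma is the main step. The use of the Bianchi identity to gain a gradient term comes from Hamilton \cite{Ham82} and Huisken \cite{Hui85}. We use this gain to add a term of size $tS^2$ to the barrier.

\begin{lemma}\label{lemma barrier}
For every $L>0$ there is an $\eta=\eta(n,\theta,L)>0$ such that, if \eqref{eq apriori} holds and $tS\leq\eta$ on $M\times[0,T']$, then there is a smooth function $w$ with
\[
\tfrac14S\leq w\leq2S,\qquad\heat w\geq LS^2 .
\]
\end{lemma}

\begin{proof}
Put $u=S-|\Ric|$. Since $0<|\Ric|^2=2\sum\rho_j^2\leq\frac12S^2$, the function $u$ is smooth and $\frac14S\leq u\leq S$.

In a real orthonormal frame write
\[
\nabla_a\Ric_{bc}=\xi_a\Ric_{bc}+E_{abc},\qquad\xi=\nabla\log|\Ric| .
\]
This decomposition is orthogonal, and $|E|^2=|\nabla\Ric|^2-|\nabla|\Ric||^2$. The contracted Bianchi identity reads
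\[
\big(\tfrac12Sg_{ab}-\Ric_{ab}\big)\xi_b=E_{bba}-\tfrac12E_{abb}.
\]
The eigenvalues of $\frac12Sg-\Ric$ are the sums $\sum_{k\neq j}\rho_k$. Because $n\geq2$, they are at least $\frac\theta2S$. Thus $S|\xi|\leq C|E|$, and so $|\nabla\Ric|^2\leq C|E|^2$. It follows that
\[
\heat u=2|\Ric|^2-\frac{\langle\heat\Ric,\Ric\rangle}{|\Ric|}+\frac{|E|^2}{|\Ric|}
\geq c\frac{|\nabla\Ric|^2}S-CS^2 .
\]

Let $w=(1+NtS)u$, where $N$ is a constant with $N\eta\leq1$. Then $\frac14S\leq w\leq2S$. Since $|\nabla u|+|\nabla S|\leq C|\nabla\Ric|$ and $t\leq\eta/S$,
\begin{align*}
\heat w&=(1+NtS)\heat u+Nu\big(S+2t|\Ric|^2\big)-2Nt\langle\nabla u,\nabla S\rangle\\
&\geq(c-CN\eta)\frac{|\nabla\Ric|^2}S+\Big(\frac N4-C\Big)S^2 .
\end{align*}
Choose $N$ with $N/4-C\geq L$, and then $\eta$ with $N\eta\leq\min\{1,c/C\}$.
\end{proof}

\begin{proposition}\label{prop flow}
There are $\eta,\eps_0>0$, depending only on $n$ and $\theta$, with the following property. Let $g$ satisfy the hypotheses of Theorem \ref{thm general} with $0<\eps\leq\eps_0$. Then the Ricci flow from $g$ reaches a first time $T$ at which $\max_MtS=\eta$, and on $[0,T]$
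\[
\ell_1\leq10C_0\eps S,\qquad\ell_2\leq2\kappa S .
\]
If $\ell_3=0$ initially, then also $\ell_3\leq2\kappa S$ on $[0,T]$.
\end{proposition}

\begin{proof}
We first recall the usual barrier computation for the distance to a cone; compare \cite{Ham86} and \cite[Section 3]{LT22}. Suppose that \eqref{eq apriori} holds and $\ell_k>0$ at $(x,t)$. Let $P$ be the point of $\mathcal C_k$ nearest to $R$, and let $\nu=(R-P)/\ell_k$. Extend $\nu$ by radial parallel transport in space, and constantly in time in the evolving frame. Then $\underline\ell_k=\langle\nu,R\rangle$ satisfies $\underline\ell_k\leq\ell_k$ near $(x,t)$, with equality at $(x,t)$, and at that point
\[
\heat\underline\ell_k=\langle\nu,Q(R)\rangle .
\]
The cone $\mathcal C_1$ is invariant under $R'=Q(R)$ \cite{Mok88,Wil13}, so $\langle\nu,Q(P)\rangle\leq0$ when $k=1$. Moreover $|P|\leq|R|\leq C_0S$. Hence, for some $C_1=C_1(n)$,
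\begin{equation}\label{eq ell}
\heat\underline\ell_1\leq C_1S\ell_1,\qquad\heat\underline\ell_k\leq C_1S^2\quad(k=2,3).
\end{equation}

Fix $L>\max\{2C_1,C_1/\kappa\}$, take $\eta$ from Lemma \ref{lemma barrier}, and let $\eps_0=1/(20C_0)$. Consider an interval $[0,T']$ on which \eqref{eq apriori} holds and $tS\leq\eta$, and let $w$ be the function given by that lemma. We claim that
\begin{equation}\label{eq claim}
\ell_1<5C_0\eps w,\qquad\ell_2<\kappa w
\end{equation}
on $[0,T']$. At $t=0$ this follows from Lemma \ref{lemma cones}(1) and $w\geq S/4$. At a first point where $\ell_1=5C_0\eps w$, we would have
\[
0\leq\heat(\underline\ell_1-5C_0\eps w)\leq5C_0\eps\,(C_1Sw-LS^2)<0 .
\]
At a first point where $\ell_2=\kappa w$, we would have
\[
0\leq\heat(\underline\ell_2-\kappa w)\leq(C_1-\kappa L)S^2<0 .
\]
This proves \eqref{eq claim}. The same argument gives $\ell_3<\kappa w$ if $\ell_3=0$ initially.

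Since $w\leq2S$, \eqref{eq claim} and Lemma \ref{lemma cones}(3) show that both inequalities in \eqref{eq apriori} are strict. By continuity, \eqref{eq apriori} and \eqref{eq claim} persist as long as the flow exists and $tS\leq\eta$.

Finally, the flow becomes singular in finite time because $\min S>0$. If $tS$ stayed below $\eta$, then $|R|\leq C_0\eta/t$ would be bounded near that time, which is impossible. So $T$ exists.
\end{proof}

We next show that Ricci pinching prevents collapsing. The smoothing of distance functions by the heat flow is a standard device; see for instance \cite{CN12}.

\begin{proposition}\label{prop volume}
Let $(M^n,g)$ be a compact K\"ahler manifold of diameter $D$ with $S>0$ and $\Ric\geq\theta Sg$. Then
\[
c\leq\int_MS^n\leq C,\qquad\Vol B(x,s)\geq cs^{2n}\quad(x\in M,\ 0<s\leq D).
\]
\end{proposition}

\begin{proof}
Let $\omega$ be the K\"ahler form, and put $a_k=\int_M\rho^k\wedge\omega^{n-k}$ and $\bar S=\fint S$. From $\theta S\omega\leq\rho\leq S\omega$ we get
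\[
n!\,\theta^k\int_MS^k\leq a_k\leq n!\int_MS^k .
\]
Both $\rho$ and $\omega$ are K\"ahler forms, so the Khovanskii--Teissier inequalities $a_k^2\geq a_{k-1}a_{k+1}$ hold \cite{Gro90,Dem93}. They give $a_k/a_0\leq(a_1/a_0)^k$, and therefore
\begin{equation}\label{eq reverse}
\fint S^k\leq\theta^{-k}\bar S^k\qquad(1\leq k\leq n).
\end{equation}
Let $\mathfrak m$ be the normalized volume measure. By the case $k=2$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq set}
\mathfrak m\{S\geq\bar S/2\}\geq\theta^2/4 .
\end{equation}

We claim that $\bar S\leq CD^{-2}$. Put $m=2n$, fix $p\in M$, and let $f=\frac12d(p,\cdot)^2$ and $h=e^{t\Delta}f$. Since $\Ric\geq0$, we have $\Delta f\leq m$ as a measure. This measure has total mass zero, so $\Delta f$ and $\Delta h$ have total variation at most $2m\Vol(M)$. The same comparison shows that the heat kernel has second moment at most $2mt$. As $f$ is $D$-Lipschitz, $|h-f|\leq D\sqrt{2mt}$. Integration by parts yields
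\begin{equation}\label{eq gradient}
\fint|\nabla h-\nabla f|^2\leq4mD\sqrt{2mt}.
\end{equation}
By Bochner's formula and the spectral theorem,
\begin{equation}\label{eq bochner}
\fint\Ric(\nabla h,\nabla h)\leq\fint(\Delta h)^2\leq\frac1t\fint|\nabla f|^2\leq\frac{D^2}t .
\end{equation}

Take $t=\tau^2D^2$, where $64m\sqrt{2m}\,\tau=\theta^2/16$. By \eqref{eq gradient}, the set where $|\nabla h-\nabla f|\geq D/4$ has $\mathfrak m$-measure at most $\theta^2/16$. Do this for two points at distance $D$, obtaining $f_1,h_1$ and $f_2,h_2$. Almost everywhere, one of $|\nabla f_1|$ and $|\nabla f_2|$ is at least $D/2$. In view of \eqref{eq set}, there is a set of measure at least $\theta^2/8$ on which
\[
S\geq\bar S/2\qquad\text{and}\qquad|\nabla h_1|^2+|\nabla h_2|^2\geq D^2/16 .
\]
Now \eqref{eq bochner} gives $\theta^3\bar SD^2/256\leq2\tau^{-2}$, which is the claim.

Since $c_1(M)^n$ is a positive integer, \eqref{eq reverse}, the claim and Bishop's inequality give
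\[
(2\pi)^n\leq a_n\leq n!\int_MS^n\leq C\Vol(M)D^{-2n}\leq C .
\]
This bounds $\int S^n$ from both sides and shows that $\Vol(M)\geq cD^{2n}$. The estimate for balls follows from the Bishop--Gromov inequality.
\end{proof}

We shall use three known results.
\begin{enumerate}
\item[(A)] A complete noncompact K\"ahler manifold with $B\geq0$ and $\fint_{B(x,s)}S=o(s^{-2})$ as $s\to\infty$, for some $x$, is flat (Ni \cite{Ni12}).
\item[(B)] A compact simply connected K\"ahler manifold with $B\geq0$ is holomorphically isometric to a product. Each factor is a projective space with some K\"ahler metric, or an irreducible compact Hermitian symmetric space with a symmetric metric (Mok \cite{Mok88}).
\item[(C)] A Hermitian symmetric space $Z$ of compact type has $H^1(Z,T_Z)=0$ (Bott \cite{Bott57}). Hence every complex structure close enough to that of $Z$ in $C^\infty$ is isomorphic to it (Kuranishi \cite{Kur65}).
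\end{enumerate}
The use of (C) below follows \cite{CY17}. The compactness of the limit could also be deduced from a recent preprint of Yin \cite{Yin26}, on which we do not rely.

\begin{proof}[Proof of Theorem \ref{thm general}]
Suppose that $(M_k,g_k)$ are counterexamples with $\eps_k\to0$. For the statement on the rank we may assume that $r<n$ is fixed.

Apply Proposition \ref{prop flow} and rescale so that $T=1$. Let $\hat g_k$ be the metric at time $1$, and choose $x_k$ with $S(x_k)=\eta$. Since $|R|\leq C_0\eta/t$, Shi's estimates \cite{Shi89} bound the curvature of $\hat g_k$ and all its derivatives.

Proposition \ref{prop volume} applies to $\hat g_k$, with $\theta/2$ in place of $\theta$. From $c\leq\int S^n\leq\eta^n\Vol(M_k)$ and Bishop's inequality, the diameters $D_k$ are bounded below. The volume estimate and \cite{CGT82} then bound the injectivity radii from below. The complex structures are parallel, so a subsequence of $(M_k,\hat g_k,J_k,x_k)$ converges smoothly to a complete pointed K\"ahler manifold $(Z,g,J,x)$. As $\ell_1\leq10C_0\eps_kS$, the limit satisfies
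\[
B\geq0,\qquad S(x)=\eta,\qquad\int_ZS^n<\infty .
\]

Assume that $Z$ is noncompact. Then $D_k\to\infty$, so $V(s)=\Vol B(x,s)\geq cs^{2n}$ for all $s$. For $s>s_0$, H\"older's inequality gives
\[
s^2\fint_{B(x,s)}S\leq\frac{s^2}{V(s)}\int_{B(x,s_0)}S+\frac{s^2}{V(s)^{1/n}}\Big(\int_{Z\setminus B(x,s_0)}S^n\Big)^{1/n}.
\]
Let $s\to\infty$ and then $s_0\to\infty$. Since $n\geq2$, the left side tends to zero. By (A), $Z$ is flat, which contradicts $S(x)=\eta$.

So $Z$ is compact, and it is diffeomorphic to $M_k$ for large $k$. The manifold $M_k$ is Fano and therefore simply connected. By (B), $Z$ is biholomorphic to a Hermitian symmetric space of compact type. By (C), $M_k$ is biholomorphic to $Z$ for large $k$. This contradiction proves the first assertion.

For the second, Lemma \ref{lemma cones}(4) gives $H\geq(\frac1{r+1}+\frac\theta2)\Lambda$ at $x$, where $\Lambda>0$. Let $r_j$ be the ranks of the factors in (B), and let $r'=\sum r_j$. Each factor has a unit vector $X_j$ at $x$ with $H(X_j)\leq\Lambda/r_j$. This is trivial if $r_j=1$. Otherwise take the diagonal direction in a totally geodesic $(\CP^1)^{r_j}$. The unit vector $X=\sum(r_j/r')^{1/2}X_j$ has
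\[
H(X)=\sum_j(r_j/r')^2H(X_j)\leq\Lambda/r' .
\]
Hence $r'\leq r$, and again $M_k$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\theta=\frac1{4n(n+1)}$ and $\eps=\min\{\frac1{4n},\frac14\eps(n,\theta)\}$, and suppose $\lambda(g)\geq\frac12-\eps$. By \eqref{eq average}, $\Lambda\leq S\leq n(n+1)\Lambda$. By \eqref{eq B}, on unit vectors,
\[
4B\geq-4\eps S,\qquad\Ric\geq(\tfrac12-n\eps)\Lambda\geq\theta S .
\]
Also $\lambda(g)\geq\frac38\geq\frac13+\theta$. Theorem \ref{thm general} applies with $r=2$.
\end{proof}

\section{Proof of Theorem \ref{thm explicit}}

A nonconstant holomorphic map $f:\CP^1\to M$ is \emph{free} if $f^*T_M$ has no summand of negative degree. The deformations of a free curve dominate $M$, and its degree $d=\deg f^*T_M$ is at least $2$ \cite[II.3]{Kol96}.

Suppose that $f$ is not free, and choose a quotient $f^*T_M\to\mathcal O(a)$ with $a\leq-1$. This quotient kills the image of $T_{\CP^1}=\mathcal O(2)$. So a unit vector $v$ orthogonal to its kernel is orthogonal to the unit tangent vector $e$ of the curve. Curvature increases in quotient bundles, and hence, with respect to the induced area form,
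\begin{equation}\label{eq degrees}
\int\Ric(e,\bar e)=2\pi d,\qquad\int B(e,v)\leq2\pi a .
\end{equation}

\begin{proposition}\label{prop free}
Let $(M^n,g)$ be a compact K\"ahler manifold with $H>0$ and
\begin{equation}\label{eq F}
F(e_1,e_2):=H(e_1)+(2n-2)B(e_1,e_2)\geq0
\end{equation}
for all unitary two-frames. Then $M$ is Fano. If $f$ is not free and $d\leq n-1$, then $d=n-1$, $a=-1$, and $F(e,\cdot)$ vanishes on all unit vectors orthogonal to $e$ along $f$.
\end{proposition}

\begin{proof}
Summing \eqref{eq F} over an orthonormal basis of $e_1^\perp$ gives $\Ric(e_1,\bar e_1)\geq\frac12H(e_1)>0$, so $M$ is Fano. Along $f$, complete $e,v$ to a unitary frame $e,v,e_3,\dots,e_n$. Then
\[
\Ric(e,\bar e)+(n-1)B(e,v)=\frac1{2n-2}\Big(nF(e,v)+\sum_{j\geq3}F(e,e_j)\Big)\geq0 .
\]
By \eqref{eq degrees}, the integral of the left side is at most $2\pi(d+(n-1)a)\leq0$. So equality holds throughout. On $e^\perp$, $F(e,\cdot)$ is a nonnegative Hermitian form with zero trace, and it therefore vanishes.
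\end{proof}

The next lemma follows the lines of the classification of threefolds with nef tangent bundle in \cite{CP91}.

\begin{lemma}\label{lemma threefolds}
If every rational curve of degree at most $2$ on a Fano threefold $M$ is free, then $M$ is in the list \eqref{eq list}.
\end{lemma}

\begin{proof}
There are no rational curves of degree $1$, so every extremal ray has length at least $2$. Consider a ray of length $2$, and an irreducible family $V$ of curves of degree $2$ in it. These curves cannot degenerate to reducible or multiple cycles, so $V$ is proper. All of them are free. Hence $V$ is a smooth surface, the universal family $U\to V$ is a smooth $\CP^1$-fibration, and the evaluation $U\to M$ is smooth \cite[II.2--3]{Kol96}. As $\dim U=3$ and $M$ is simply connected, $U\cong M$. So the contraction of the ray is a smooth $\CP^1$-fibration over a surface.

If $b_2(M)=1$, it follows that every rational curve has degree at least $3$. A Fano $n$-fold on which all rational curves have degree at least $n$ is $\CP^n$ or a quadric \cite{DH17}.

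Let $b_2(M)\geq2$. By Mori's list of extremal contractions \cite{Mori82}, a ray of length greater than $2$ defines a $\CP^2$-bundle over $\CP^1$. Thus every ray is of type $C_2$ or $D_3$ in the notation of Mori and Mukai. In particular $M$ is primitive. In their classification of primitive Fano threefolds \cite{MM83}, the only ones with no rays of other types are $\CP^1\times\CP^2$, $\Fl$ and $(\CP^1)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm explicit}]
By \eqref{eq mu} with $\mu=2n-2$, inequality \eqref{eq F} is strict. Proposition \ref{prop free} shows that $M$ is Fano and that all rational curves of degree at most $n-1$ are free.

Suppose that an extremal ray of length $l$ has a birational contraction. Let $E$ be a component of its exceptional locus, and let $G\subset E$ be a component of a nontrivial fibre. The Ionescu--Wi\'sniewski inequality \cite{Wis91} states that
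\[
\dim E+\dim G\geq n+l-1 .
\]
Hence $l\leq n-1$, and a curve of minimal degree in the ray is free. Its deformations dominate $M$ and are all contracted, which is absurd.

For $n=3$, Lemma \ref{lemma threefolds} applies, and all members of \eqref{eq list} except $\Fl$ are Hermitian symmetric. If $S$ is constant, the identity component of the isometry group is a maximal compact subgroup of that of the automorphism group \cite{Cal85}. On $\Fl$ the metric is then $SU(3)$-invariant up to an automorphism, and Section \ref{sec flag} excludes it.
\end{proof}

\section{Rigidity}

By \eqref{eq identity}, condition \eqref{eq three} is the case $n=3$ of \eqref{eq F}. To treat equality we need the following lemma.

\begin{lemma}\label{lemma critical}
Let $R$ be a K\"ahler curvature tensor on $\mathbb C^3$ that satisfies \eqref{eq F}. Suppose that $F(e,v)=0$ for a unit vector $e$ and all unit $v\perp e$. Then $\gamma(v):=R(v,\bar e,e,\bar e)$ vanishes for all $v\perp e$.
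\end{lemma}

\begin{proof}
Let $e,v,v'$ be a unitary frame. The pair $(e,v)$ minimizes $F$. Differentiate $F$ at $s=0$ along $(e+sv,\,v-\bar se)$ and along $(e+sv',\,v)$. Both are unitary to first order in $s\in\mathbb C$, and we obtain
\begin{equation}\label{eq variations}
2R(v,\bar e,v,\bar v)=\gamma(v),\qquad 4R(v',\bar e,v,\bar v)=-2\gamma(v').
\end{equation}
The first relation holds for every unit $v\perp e$, so $2R(y,\bar e,y,\bar y)=\gamma(y)|y|^2$ for all $y\perp e$. Put $y=v+sv'$ and compare the coefficients of $s$. This gives $4R(v',\bar e,v,\bar v)=\gamma(v')$. With the second relation in \eqref{eq variations}, we get $\gamma(v')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rigidity}]
By Proposition \ref{prop free}, $M$ is Fano. In view of Lemma \ref{lemma threefolds}, it suffices to exclude a non-free curve $f$ with $d\leq2$. We may assume that $f$ is birational onto its image. Proposition \ref{prop free} gives $d=2$, $a=-1$, and
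\begin{equation}\label{eq equality}
B(e,v)=-\tfrac14H(e)\qquad\text{for all unit }v\perp e .
\end{equation}

Let $\mathcal L\subset f^*T_M$ be the line subbundle generated by $df$. It has degree $2+b$, where $b\geq0$ is the total branching order. The quotient $\mathcal N=f^*T_M/\mathcal L$ fits into an exact sequence
\[
0\to\mathcal O(1-b)\to\mathcal N\to\mathcal O(-1)\to0 .
\]
The second fundamental form $A$ of $\mathcal L$ is a smooth section of
\[
K_{\CP^1}\otimes\mathcal L^{-1}\otimes\mathcal N=\mathcal N(-4-b).
\]
By the Codazzi equation, $\bar\partial A$ is given by the components $R(e,\bar e,e,\bar v)$ with $v\perp e$. These vanish by Lemma \ref{lemma critical}, so $A$ is holomorphic. The exact sequence shows that $\mathcal N(-4-b)$ has no nonzero holomorphic sections. Thus $A=0$.

We check that $b=0$. Fix $z_0\in\CP^1$. The metric $f^*g$ has at worst a conical point at $z_0$, and each nearby point is joined to $z_0$ by a shortest path. Since $A=0$, the image of this path is a geodesic of $M$ with initial vector in $\mathcal L_{z_0}$. So $f$ maps a neighbourhood of $z_0$ into a small embedded disc $\exp(\mathcal L_{z_0})$. A holomorphic coordinate $\zeta$ with $d\zeta\neq0$ on $\mathcal L_{z_0}$ is injective on this disc. Being a normalization, $f$ is injective near $z_0$. Hence $\zeta\circ f$ is injective near $z_0$, and $df(z_0)\neq0$.

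So $f$ is a totally geodesic immersion, and $\int H(e)=4\pi$ by the Gauss--Bonnet theorem. By \eqref{eq equality}, $\Ric(e,\bar e)=\frac12H(e)$. Then \eqref{eq degrees} gives $d=1$, a contradiction. This proves the first assertion.

By \eqref{eq mu} with $\mu=4$, every metric with $\lambda\geq\frac14$ satisfies \eqref{eq three}. Conversely, the five manifolds in \eqref{eq list} have metrics with $\lambda=1,\frac12,\frac12,\frac13,\frac14$, respectively \cite{YZ19}.
\end{proof}

\end{document}
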